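\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cg}{\operatorname{Cg}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Variety Generated by $\A(\T)$ -- A Counting Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Moore's theorem that, for every Turing machine $\T$,
the variety generated by McKenzie's algebra $\A(\T)$ has neither definable
principal subcongruences nor bounded Maltsev depth. Both assertions come from
one count of the parameters of a polynomial. The count takes place over a
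three-element subalgebra of $\A(\T)$, and we also show directly that this
subalgebra generates a variety with a finite residual bound. It therefore
answers two questions of Willard on its own.
\end{abstract}

\maketitle

\section{Introduction}

Park \cite{Park} conjectured that a finitely generated variety of finite type
is finitely based whenever it has a finite residual bound, that is, a finite
bound on the sizes of its subdirectly irreducible members. The congruence
distributive case is due to Baker \cite{Baker}, the congruence modular case to
McKenzie \cite{McKenzieModular}, and the congruence $\wedge$-semidistributive
case to Willard \cite{WillardBasis}.

Baker and Wang found two simpler proofs of the distributive case. One uses
definable principal subcongruences (DPSC) \cite{BakerWangDPSC}, and the other
uses bounded Maltsev depth \cite{BakerWangDepth}. Willard
\cite{WillardExtending, WillardProblem} asked whether these tools are available
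in his setting. For a finitely generated congruence $\wedge$-semidistributive
variety of finite type with a finite residual bound, the questions are:
\begin{enumerate}
  \item must it have DPSC (Definition \ref{defn:DPSC})?
  \item must it have bounded Maltsev depth (Definition \ref{defn:depth})?
\end{enumerate}
Moore \cite{Moore} answered no to both by proving that $\V(\A(\T))$ has neither
property, where $\A(\T)$ is the algebra that McKenzie \cite{McKenzieAT} attaches
to a Turing machine $\T$. We reprove this theorem for all $\T$.

Moore first describes the elements of certain generated subalgebras of
$\A(\T)^n$. He then treats DPSC by an induction on polynomials, and Maltsev
depth by a separate case analysis of translations. Later work makes the first
of these two arguments dispensable. Nurakunov and Stronkowski \cite{NS} showed
that DPSC implies that syntactic congruences are finitely determined, and by
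Clark, Davey, Freese and Jackson \cite{CDFJ} the latter property is equivalent
in finite type to bounded Maltsev depth. That route still rests on the analysis
of translations.

Our proof needs neither analysis, and it does not use \cite{NS} or
\cite{CDFJ}. From \cite{Moore} we take the test elements $b_n,c_n,d_n$, the
inequalities \eqref{eq:below}, the easy calculation in Lemma \ref{lem:upper},
and the idea of measuring supports. The new step is Lemma \ref{lem:count}. It
treats a whole polynomial at once by observing that, outside one coordinate per
parameter, the polynomial is being evaluated in a two-element semilattice.

The proof of Moore's theorem is complete at the end of Section \ref{sec:main}.
Section \ref{sec:SI} is a supplement, which makes the answers to Willard's
questions independent of McKenzie's work on the residual bound of $\A(\T)$.

\section{The Algebra $\A(\T)$ and Its Subalgebra $\E$}

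We recall as much of $\A(\T)$ as is needed, in the notation of
\cite[Section 2]{Moore}. Its universe is the disjoint union of $\{0\}$, the sets
\[
  U=\{1,2,\mathrm{H}\}, \qquad W=\{C,D,\partial C,\partial D\},
\]
and a finite set $V$ depending on $\T$. The symbol $\partial$ denotes an
involution of $V\cup W$ without fixed points; it is not an operation. There is
a constant $0$, and a semilattice operation given by $x\wedge x=x$ and
$x\wedge y=0$ for $x\neq y$. Thus $x\leq y$ means $x\in\{0,y\}$. Three further
operations are
\begin{gather*}
  J(x,y,z)=\begin{cases}
    x & \text{if } x=y,\\
    x\wedge z & \text{if } x=\partial y,\\
    0 & \text{otherwise,}
  \end{cases}
  \qquad
  J'(x,y,z)=\begin{cases}
    x\wedge z & \text{if } x=y,\\
    x & \text{if } x=\partial y,\\
    0 & \text{otherwise,}
  \end{cases}\\
  S_2(u,v,x,y,z)=\begin{cases}
    (x\wedge y)\vee(x\wedge z) & \text{if } u=\partial v\in V\cup W,\\
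    0 & \text{otherwise,}
  \end{cases}
\end{gather*}
where the join is taken in the chain $\{0,x\}$. The remaining operations are
the multiplication, $S_0$, $S_1$, $T$, $I$, and the machine operations
$L_{irt}$, $R_{irt}$, $U_F^0$, $U_F^1$. They are finite in number and have arity
at most $4$. By its definition, each of them returns $0$ unless its first
argument lies in $U\cup V$, so all of them vanish on the set
\[
  E=\{0,D,\partial D\}.
\]

\begin{lem}\label{lem:E}
The set $E$ is the universe of a subalgebra $\E$ of $\A(\T)$. Moreover,
\begin{enumerate}
  \item every nonempty downward closed subset of a power of $\E$ is a
  subuniverse, and
  \item on $\{0,D\}$, every term is either constantly $0$ or a meet of some of
  its variables.
\end{enumerate}
\end{lem}

\begin{proof}
The four operations that do not vanish on $E$ satisfy
\begin{equation}\label{eq:below}
  x\wedge y,\quad J(x,y,z),\quad J'(x,y,z),\quad S_2(u,v,x,y,z)\ \leq\ x.
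\end{equation}
This shows that $E$ is a subuniverse and proves (1). On $\{0,D\}$ they reduce
to $x\wedge y$, $x\wedge y$, $x\wedge y\wedge z$ and $0$, respectively, which
gives (2).
\end{proof}

\section{$\V(\A(\T))$ Has Neither DPSC Nor Bounded Maltsev Depth}
\label{sec:main}

Let $B$ be the set of all sequences $(x(1),x(2),\dots)$ over $E$ in which
\begin{center}
  $\partial D$ occurs at most once, and not in the first coordinate.
\end{center}
This set is downward closed, so it is the universe of an algebra
$\B\in\V(\E)\subseteq\V(\A(\T))$. It contains the sequences
\begin{align*}
  b_n&=(D,D,\dots,D,D,0,0,\dots) && (n\geq 1),\\
  c_n&=(0,D,\dots,D,D,0,0,\dots) && (n\geq 1),\\
  d_n&=(D,D,\dots,D,\partial D,0,0,\dots) && (n\geq 2),
\end{align*}
where in each case the final run of zeros starts at coordinate $n+1$. Put
$a=b_1$, and note that $c_1=0$.

\begin{lem}\label{lem:upper}
If $(u,v)\in\Cg^{\B}(a,0)$ and $u\neq v$, then $(b_n,c_n)\in\Cg^{\B}(u,v)$ for
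every $n$. In particular, $(b_n,c_n)\in\Cg^{\B}(a,0)$.
\end{lem}

\begin{proof}
Since $a$ and $0$ agree outside the first coordinate, so do $u$ and $v$. Hence
$\{u(1),v(1)\}=\{0,D\}$, and $\{u\wedge a,v\wedge a\}=\{b_1,c_1\}$. For
$n\geq2$, the polynomial $J'(b_n,d_n,x)$ sends $b_{n-1}$ to $b_n$ and $c_{n-1}$
to $c_n$.
\end{proof}

A \emph{polynomial with $k$ parameters} is a map $p(x)=t(x,e_1,\dots,e_k)$,
where $t$ is a term and the $e_j$ are elements of the algebra. Say that $p$
\emph{reaches $r$ from $(y,z)$} if $p(y)\neq p(z)$ and $r\in\{p(y),p(z)\}$.

By Maltsev's lemma, $(r,s)\in\Cg(y,z)$ exactly when there is a chain
$r=r_0,\dots,r_\ell=s$ in which each link $\{r_{j-1},r_j\}$ equals
$\{p_j(y),p_j(z)\}$ for some polynomial $p_j$. If $r\neq s$, then the polynomial
of the first link with distinct ends reaches $r$ from $(y,z)$.

\begin{lem}\label{lem:count}
If a polynomial of $\B$ with $k$ parameters reaches $b_n$ from $(a,0)$, then
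$n\leq k+1$.
\end{lem}

\begin{proof}
Let the polynomial be $p(x)=t(x,e_1,\dots,e_k)$. The sequences $p(a)$ and $p(0)$
can differ only in the first coordinate, where all the arguments lie in
$\{0,D\}$. So on $\{0,D\}$ the term $t$ depends on $x$, and by Lemma
\ref{lem:E}(2) it is there a meet of variables that include $x$. Consequently,
at any coordinate $i\geq2$ where no parameter takes the value $\partial D$,
\[
  p(a)(i)=p(0)(i)=t(0,e_1(i),\dots,e_k(i))=0.
\]
Each parameter takes the value $\partial D$ at most once. Thus $p(a)$ and $p(0)$
have at most $k+1$ nonzero coordinates each, while $b_n$ has $n$.
\end{proof}

We apply the count first to DPSC. A first order formula $\psi(w,x,y,z)$ is a
\emph{congruence formula} for a variety $\K$ if, in every member of $\K$, it
implies $(w,x)\in\Cg(y,z)$.

\begin{defn}\label{defn:DPSC}
A variety $\K$ has \emph{DPSC} if it has congruence formulas $\Gamma$ and $\psi$
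with the following property. For any distinct elements $y,z$ of a member of
$\K$, there are distinct elements $u,v$ such that $\Gamma(u,v,y,z)$ holds and
$\psi(-,-,u,v)$ defines $\Cg(u,v)$.
\end{defn}

\begin{thm}\label{thm:DPSC}
No variety containing $\E$ has DPSC. In particular, $\V(\A(\T))$ does not.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ and $\psi$ witness DPSC for a variety $\K$ containing
$\E$. Then
\[
  \varphi(w,x,y,z):\qquad
  \exists u\,\exists v\,\bigl[\Gamma(u,v,y,z)\ \&\ \psi(w,x,u,v)\bigr]
\]
is a congruence formula for $\K$. Applying DPSC to the pair $(a,0)$ and using
Lemma \ref{lem:upper}, we get $\B\models\varphi(b_n,c_n,a,0)$ for every $n$.

For each term $t$, let $\sigma_t(w,y,z)$ be the first order formula saying that,
for some choice of parameters, $t$ reaches $w$ from $(y,z)$. By Maltsev's lemma,
any quadruple in a member of $\K$ that satisfies $\varphi(w,x,y,z)$ and
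$w\neq x$ also satisfies some $\sigma_t(w,y,z)$. Since $\K$ is axiomatizable,
compactness shows that finitely many terms $t$ suffice. If $k$ bounds their
numbers of parameters, then the quadruple $(b_{k+2},c_{k+2},a,0)$ contradicts
Lemma \ref{lem:count}.
\end{proof}

For the second property, recall that a \emph{fundamental translation} is a
fundamental operation with all arguments but one held constant.

\begin{defn}\label{defn:depth}
A variety has \emph{bounded Maltsev depth} if there is an $M$ such that, in all
of its members, the polynomials $p_j$ in Maltsev's lemma can always be chosen to
be composites of at most $M$ fundamental translations.
\end{defn}

\begin{thm}\label{thm:depth}
No variety containing $\E$ has bounded Maltsev depth. In particular,
$\V(\A(\T))$ does not.
\end{thm}

\begin{proof}
The operations have arity at most $5$, so a composite of at most $M$ fundamental
translations has at most $4M$ parameters. If $M$ were a bound, then by Lemma
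\ref{lem:upper} every $b_n$ would be reached from $(a,0)$ by such a composite.
For $n=4M+2$ this contradicts Lemma \ref{lem:count}.
\end{proof}

The semilattice operation makes $\V(\A(\T))$ congruence
$\wedge$-semidistributive. McKenzie \cite{McKenzieAT} proved that when $\T$
halts, this variety has only finitely many subdirectly irreducible members, all
finite. For any halting $\T$, Theorems \ref{thm:DPSC} and \ref{thm:depth}
therefore give Moore's negative answers to questions (1) and (2).

\section{$\V(\E)$ Has a Finite Residual Bound}\label{sec:SI}

The two theorems apply equally to $\V(\E)$, whose residual bound can be found by
hand. The method, which is to take a representation in a least power and examine
the elements with no zero coordinate, is McKenzie's
\cite{McKenzieBounds, McKenzieAT}. We use Quackenbush's theorem
\cite{Quackenbush}: a locally finite variety with only finitely many finite
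subdirectly irreducible members, up to isomorphism, has no infinite one.

\begin{thm}\label{thm:SI}
Every subdirectly irreducible member of $\V(\E)$ has at most three elements.
\end{thm}

\begin{proof}
By Quackenbush's theorem it is enough to consider a finite one. Write it as
$\PP/\theta$ with $\PP\leq\E^m$ and $m$ least. We may assume $m\geq2$. Let $\mu$
be the least congruence of $\PP$ strictly above $\theta$, and choose
$(f,g)\in\mu\setminus\theta$. One of $(f,f\wedge g)$ and $(g,f\wedge g)$ also
lies in $\mu\setminus\theta$, so we may assume $g<f$.

Let $\eta_j$ be the kernel of the projection of $\PP$ that deletes coordinate
$j$. Minimality of $m$ gives $\eta_j\not\subseteq\theta$, so
$(f,g)\in\theta\vee\eta_j$. A polynomial whose $j$th coordinate is constant
collapses $\eta_j$ and preserves $\theta$. Hence
\begin{equation}\label{eq:const}
  p(f)\mathrel{\theta}p(g)
  \quad\text{for every polynomial $p$ of $\PP$ with a constant coordinate.}
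\end{equation}

Call an element \emph{full} if none of its coordinates is $0$. If
$w\mathrel{\theta}f$, then $w\wedge f\mathrel{\theta}f$ and
$w\wedge g\mathrel{\theta}g$. So $p(x)=w\wedge x$ has no constant coordinate by
\eqref{eq:const}, and $w$ is full. For the same reason $w\wedge f$ is full,
which forces $w=f$. Thus $f$ is full and $\{f\}$ is a $\theta$-class.

Suppose that some $h\neq f$ in $\PP$ is full, and fix $i$ with $g(i)=0$. Define
a polynomial $p$ as follows.
\begin{itemize}
  \item If $h(i)=f(i)$, let $p(x)=J'(f,h,x)$. It is constant at the coordinates
  where $h$ and $f$ differ.
  \item If $h(i)\neq f(i)$ but $h$ and $f$ agree somewhere, let
  $p(x)=J(f,h,x)$. It is constant at the coordinates where they agree.
  \item If $h$ and $f$ agree nowhere, choose $w\neq f$ with
  $w\mathrel{\eta_i}f$. Such a $w$ exists because $(f,g)\in\theta\vee\eta_i$ and
  $\{f\}$ is a $\theta$-class. Let $p(x)=S_2(f,h,f,w,x)$. It is constant at
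  every coordinate other than $i$.
\end{itemize}
In each case $p(f)=f$ and $p(g)(i)=0$. As $\{f\}$ is a $\theta$-class, this
contradicts \eqref{eq:const}. So $f$ is the only full element of $\PP$.

It follows that $x\wedge y$ and $J(x,y,z)$ equal $f$ exactly when $x=y=f$, and
that $J'(x,y,z)$ equals $f$ exactly when $x=y=z=f$. No other operation takes the
value $f$; for $S_2$, this would require two distinct full elements. Therefore
$\{f\}$ and its complement are the classes of a congruence. This congruence
contains $\theta$ but not $(f,g)$, so it equals $\theta$, and $\PP/\theta$ has
two elements.
\end{proof}

By Theorems \ref{thm:DPSC}, \ref{thm:depth} and \ref{thm:SI}, the three-element
semilattice based algebra $\E$ is a counterexample to both questions of the
introduction. Apart from operations that are constantly $0$, it does not depend
on $\T$.

\begin{thebibliography}{99}

\bibitem{Baker}
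K.~A. Baker, \emph{Finite equational bases for finite algebras in a
congruence-distributive equational class}, Adv. Math. \textbf{24} (1977),
207--243.

\bibitem{BakerWangDPSC}
K.~A. Baker and J.~Wang, \emph{Definable principal subcongruences}, Algebra
Universalis \textbf{47} (2002), 145--151.

\bibitem{BakerWangDepth}
K.~A. Baker and J.~Wang, \emph{Approximate distributive laws and finite
equational bases for finite algebras in congruence-distributive varieties},
Algebra Universalis \textbf{54} (2005), 385--396.

\bibitem{CDFJ}
D.~M. Clark, B.~A. Davey, R.~S. Freese, and M.~Jackson, \emph{Standard
topological algebras: syntactic and principal congruences and profiniteness},
Algebra Universalis \textbf{52} (2004), 343--376.

\bibitem{McKenzieModular}
R.~McKenzie, \emph{Finite equational bases for congruence modular varieties},
Algebra Universalis \textbf{24} (1987), 224--250.

\bibitem{McKenzieBounds}
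R.~McKenzie, \emph{The residual bounds of finite algebras}, Internat. J. Algebra
Comput. \textbf{6} (1996), 1--28.

\bibitem{McKenzieAT}
R.~McKenzie, \emph{The residual bound of a finite algebra is not computable},
Internat. J. Algebra Comput. \textbf{6} (1996), 29--48.

\bibitem{Moore}
M.~Moore, \emph{The variety generated by $\A(\T)$ -- two counterexamples},
arXiv:1304.4659 (2013).

\bibitem{NS}
A.~M. Nurakunov and M.~M. Stronkowski, \emph{Profiniteness in finitely generated
varieties is undecidable}, J. Symb. Log. \textbf{83} (2018), arXiv:1712.09056.

\bibitem{Park}
R.~E. Park, \emph{Equational classes of non-associative ordered algebras}, Ph.D.
thesis, University of California, Los Angeles, 1976.

\bibitem{Quackenbush}
R.~W. Quackenbush, \emph{Equational classes generated by finite algebras},
Algebra Universalis \textbf{1} (1971), 265--266.

\bibitem{WillardBasis}
R.~Willard, \emph{A finite basis theorem for residually finite, congruence
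meet-semidistributive varieties}, J. Symbolic Logic \textbf{65} (2000),
187--200.

\bibitem{WillardExtending}
R.~Willard, \emph{Extending Baker's theorem}, Algebra Universalis \textbf{45}
(2001), 335--344.

\bibitem{WillardProblem}
R.~Willard, \emph{The finite basis problem}, Contributions to General Algebra
\textbf{15} (2004), 199--206.

\end{thebibliography}

\end{document}
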